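\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[portrait,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}{\mathbf{w}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\mvU}{\boldsymbol{U}}
\newcommand{\mvR}{\boldsymbol{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fmsf}{\mathrm{FMSF}}
\newcommand{\wmsf}{\mathrm{WMSF}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Skewed Spanning Forests and Heavy Clusters: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee, Chen, and Terlov introduced a family $\W_\beta$ of wired spanning forests on a nonunimodular transitive graph. They proved that it has a local limit as $\beta\searrow0$, and that this limit is the Free Minimal Spanning Forest exactly when the thresholds $p_h$ and $p_u$ for heaviness and uniqueness coincide. We give a simpler proof. The original argument identifies the limit using Tim\'ar's theorem on heavy clusters in finite unions of levels and the stability theorem for infinite clusters. We obtain the limit directly from the Mass Transport Principle. The key observation is that, when vertices are ranked and clusters merge, a vertex can lose first place in its cluster only once.
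\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $G=(V,E)$ be an infinite connected locally finite graph, and let $\Gamma\subseteq\Aut(G)$ be a closed subgroup acting transitively. The action assigns weights $\w$ to the vertices, and these are nonconstant when $\Gamma$ is nonunimodular. An infinite percolation cluster may then be \textbf{light} or \textbf{heavy}, according to whether its total weight is finite or infinite. Bernoulli percolation therefore has a third threshold $p_h$, between $p_c$ and $p_u$, at which heavy clusters appear \cite{HPS99,Tim06,Hut20a}.

Lyons, Peres, and Schramm \cite[Proposition 3.6]{LPS06} showed that the free and wired minimal spanning forests agree precisely when $p_c=p_u$. Terlov and Tim\'ar \cite[Question 7.4]{TT25} asked whether the $\w$-maximal spanning forests, which originate in \cite{CTT22}, detect the equality $p_h=p_u$ in the same way. Chatterjee, Chen, and Terlov \cite{CCT26} showed that they do not, and found a forest that does. This note gives a simpler proof of their characterization \cite[Theorem 3.10]{CCT26}, including the existence of the forest in question.

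\subsection{Minimal and skewed spanning forests}
Give an edge $e=(x,y)$ the weight $\w(e):=\min\{\w(x),\w(y)\}$, and let $\mvU=(U_e)_{e\in E}$ be independent $\mathrm{Uniform}[0,1]$ labels. For $\beta\ge0$, let $\prec_\beta$ order the edges by increasing value of
\[
X_{e,\beta}:=\w(e)^\beta(1-U_e),
\]
with ties resolved by the value of $1-U_e$. The \textbf{$\beta$-Skewed Wired Maximal Spanning Forest} $\W_\beta$ consists of the edges that are not $\prec_\beta$-least on any cycle or on any bi-infinite simple path. For $\beta=0$ this is the \textbf{Wired Minimal Spanning Forest} $\wmsf$. The \textbf{Free Minimal Spanning Forest} $\fmsf$ consists of the edges that are not $\prec_0$-least on any cycle. The theorem of \cite{CCT26} says that $\W_{0+}:=\lim_{\beta\searrow0}\W_\beta$ equals $\fmsf$ if and only if $p_h=p_u$.

The difficulty lies in one case. Suppose that, among the edges with labels below $U_e$, the endpoints of $e$ lie in two distinct heavy clusters. To delete $e$ from $\W_\beta$ for all small $\beta$, one wants a ray in each cluster whose weights stay away from $0$ and whose labels stay away from $U_e$. Heaviness alone does not supply such a ray, since the vertices of large weight might be connected only through vertices of arbitrarily small weight.

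In \cite{CCT26}, which contains the only earlier proof known to us, the rays come from a chain of three theorems. Stability of infinite clusters \cite{HPS99} gives an infinite cluster at a smaller parameter inside each of the two clusters. These are heavy, because heavy and infinite light clusters do not coexist. Finally, Tim\'ar's theorem \cite[Theorem 5.5]{Tim06} finds in each an infinite connected subgraph within finitely many levels. The proof of that theorem is itself a substantial argument, involving encounter points and expected degrees of invariant forests.

We replace this chain by a single first-moment inequality, Lemma~\ref{lem:merge}. It needs no encounter points, no auxiliary forest, and no information about the phases of percolation. The standard phase diagram enters only in Section~\ref{sec:char}, where, as in \cite{CCT26}, it translates the answer into the language of $p_h$ and $p_u$. We do not recover the full strength of Tim\'ar's theorem, which is not needed.

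Several ingredients are borrowed. The description of $\W_{0+}$, the division into three cases, and the treatment of the two easy cases are from \cite{CCT26}. Conditioning on $U_e$, and comparing $U_e$ with a threshold determined by the other labels, are devices of \cite{LPS06}. The random slabs in Section~\ref{sec:rays} are a rescaling of the $1$-partition of \cite[Section 5]{Tim06}, which is attributed there to Lyons, Peres, and Schramm. Lemma~\ref{lem:merge} is similar in purpose to Hutchcroft's two-ghost inequality \cite{Hut20b}, which builds on \cite{AKN87}. Its proof instead uses the bookkeeping known in persistent homology as the elder rule \cite{EH10}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the classical facts that we use, and Section~\ref{sec:main} states the results. The new argument is in Section~\ref{sec:rays}. We deduce the local limit in Section~\ref{sec:limit} and the characterization of $p_h=p_u$ in Section~\ref{sec:char}.

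\subsection{Disclosure of generative-AI tool use}
This note, including its proofs, was written by an AI system.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Write $\Gamma_v$ for the stabilizer of $v$. The \textbf{weight} of $v$ relative to $o$ is
\[
\w^o(v):=|\Gamma_v o|/|\Gamma_o v|.
\]
Changing the reference vertex $o$, or applying an element of $\Gamma$, multiplies all weights by a common constant. We drop $o$ when this constant is irrelevant. A set of vertices is \textbf{nonvanishing} if, for some $c>0$, it contains infinitely many vertices of weight at least $c$. A \textbf{ray} is a one-sided infinite simple path.

We use the Mass Transport Principle (MTP) in the following form, where $F(u,v)$ will be the expected mass that $u$ sends to $v$.

\begin{thm}[{\cite[Section 3]{BLPS99}}]
If $F:V^2\to[0,\infty]$ satisfies $F(\gamma u,\gamma v)=F(u,v)$ for all $\gamma\in\Gamma$ and $u,v\in V$, then for each $o\in V$
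\[
\sum_{v\in V}F(o,v)=\sum_{v\in V}F(v,o)\,\w^o(v).
\]
\end{thm}

Let $\pr_p$ be the law of Bernoulli$(p)$ bond percolation, which we realize as $G[p]:=\{f\in E:U_f<p\}$. The thresholds $p_c$, $p_h$, and $p_u$ are the infima of those $p$ for which, $\pr_p$-a.s., there is an infinite cluster, a heavy cluster, and exactly one infinite cluster, respectively. Events in the labels that are $\Gamma$-invariant have probability $0$ or $1$; see \cite[Chapter 7]{LP16}. So there is a.s.\ no heavy cluster when $p<p_h$, and by monotonicity there is a.s.\ one when $p>p_h$.

An a.s.\ unique infinite cluster is heavy. Otherwise, a uniform choice among its finitely many vertices of maximal weight would define a $\Gamma$-invariant probability measure on the infinite set $V$. Hence $p_h\le p_u$. The rest of the phase diagram is given by the next theorem, which we use only in Section~\ref{sec:char}.

\begin{thm}\label{thm:phases}\hfill
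\begin{enumerate}
\item \textup{(\cite{Sch99,HPS99})} If $p>p_u$, then $\pr_p$-a.s.\ there is exactly one infinite cluster.
\item \textup{(\cite[Theorem 4.1.6]{HPS99})} If $p>p_h$, then $\pr_p$-a.s.\ every infinite cluster is heavy.
\end{enumerate}
\end{thm}

We assume throughout that the labels are distinct and less than $1$, as is a.s.\ the case. The \textbf{sides} of an edge $e=(x,y)$ are the clusters $C_x$ and $C_y$ of its endpoints in $G[U_e]$. Directly from the definitions, $e\in\fmsf$ if and only if its sides are distinct, and $e\in\wmsf$ if and only if they are distinct and not both infinite. We call $e$ a \textbf{heavy link} if its sides are distinct and both heavy. Conditioning on $U_e$ gives, for every measurable $\mathcal A\subseteq2^E$,
\begin{equation}\label{eq:fubini}
\pr\bigl(G[U_e]\in\mathcal A\bigr)=\int_0^1\pr_p(\mathcal A\mid e\text{ is closed})\,dp.
\end{equation}

Finally, $\W_\beta$ \textbf{converges locally} to $\W_{0+}$ if, a.s., on each finite set of edges the two agree for all sufficiently small $\beta>0$.

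%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The statements in this section are due to \cite{CCT26}. The results of that paper on the free skewed forests and on the limit $\beta\to\infty$ are not treated here.

\subsection{The local limit of the wired forest}
The first theorem shows that the limit exists and identifies it.

\begin{thm}[{\cite[Proposition 5.3]{CCT26}}]\label{thm:limit}
Let $G$ be an infinite connected locally finite graph and $\Gamma$ a closed transitive subgroup of $\Aut(G)$. As $\beta\searrow0$, the forest $\W_\beta$ converges locally to
\[
\W_{0+}=\fmsf\setminus\{\text{heavy links}\}.
\]
\end{thm}

\subsection{Detecting the heavy-cluster nonuniqueness phase}
The main theorem says when there is anything to remove from $\fmsf$.

\begin{thm}[{\cite[Theorem 3.10]{CCT26}}]\label{thm:main}
Let $G$ be an infinite connected locally finite graph and $\Gamma$ a closed transitive subgroup of $\Aut(G)$. Then $\W_{0+}=\fmsf$ a.s.\ if and only if $p_h=p_u$. When $p_h<p_u$, the two forests differ a.s.
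\end{thm}

Neither proof requires $\Gamma$ to be nonunimodular. When it is, Hutchcroft's theorem that $p_c<p_h$ \cite{Hut20a} also separates $\W_{0+}$ from $\wmsf$.

\begin{cor}[{\cite[Theorem 3.2(1)]{CCT26}}]\label{cor:strict}
If, in addition, $\Gamma$ is nonunimodular, then a.s.
\[
\wmsf\subsetneq\W_{0+}\subseteq\fmsf.
\]
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rays in the sides of a heavy link}\label{sec:rays}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We begin with a standard observation; compare \cite[Lemma 5.2]{Tim06}.

\begin{lem}\label{lem:nonvan}
Almost surely, both sides of every heavy link are nonvanishing.
\end{lem}
\begin{proof}
By \eqref{eq:fubini}, it suffices to show that heavy clusters are $\pr_p$-a.s.\ nonvanishing for each $p$. A cluster that fails to be nonvanishing has a finite nonempty set of vertices of maximal weight. Let every vertex of such a cluster divide a unit of mass equally among them. If the cluster is heavy, each recipient gets infinite weighted mass. By the MTP this has probability zero.
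\end{proof}

Fix an edge $e=(x,y)$ and take $\w=\w^x$. Let $\mvR=(R_v)_{v\in V}$ be independent exponential variables of mean $1$, independent of $\mvU$. Define the \textbf{score} of a vertex $v$ and of a set $K\subseteq V$ by
\[
s(v):=\w(v)R_v,\qquad s(K):=\sup_{v\in K}s(v).
\]
The scores of the vertices are a.s.\ distinct, and their order does not depend on the reference vertex. Since the exponential distribution is unbounded,
\begin{equation}\label{eq:score}
\text{if $K$ is independent of $\mvR$, then $s(K)=\infty$ a.s.\ on the event that $K$ is nonvanishing.}
\end{equation}

The next lemma says that an edge rarely merges two clusters of high score, unless both are infinite.

\begin{lem}\label{lem:merge}
Let $H$ be a $\Gamma$-invariant bond percolation, independent of $(\mvU,\mvR)$, in each of whose clusters the weights are bounded away from zero. Let $K_x,K_y$ be the clusters of $x,y$ in $H\cap G[U_e]$, and put $M:=\min\{s(K_x),s(K_y)\}$. Then
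\[
\E\bigl[M;\ e\in H,\ K_x\ne K_y,\ M<\infty\bigr]\le2.
\]
\end{lem}
\begin{proof}
Say that an edge $f\in H$ \textbf{dethrones} a vertex $v$ if $v$ has the highest score in its cluster of $H\cap G[U_f]$, and $f$ joins this cluster to one containing a higher score. For every $p>U_f$, the cluster of $v$ in $H\cap G[p]$ still contains that higher score. Hence each vertex is dethroned by at most one edge.

Let every dethroned vertex $v$ send mass $R_v$ to each endpoint of the edge that dethrones it. The expected mass sent by a vertex is at most $2$, so the MTP gives
\begin{equation}\label{eq:transport}
\E\sum_{v\in V}s(v)\,\mathbf 1\{v\text{ is dethroned by an edge incident to }x\}\le2.
\end{equation}

Suppose now that $e\in H$, $K_x\ne K_y$, and $M<\infty$. By \eqref{eq:score} and the assumption on $H$, each of $K_x,K_y$ is finite if its score is finite. So one of them has a highest-scoring vertex $v$, with $s(v)=M$. The other has score strictly greater than $M$, since otherwise it would also be finite and would contain a second vertex of score $M$. Thus $e$ dethrones $v$, and the sum in \eqref{eq:transport} is at least $M$.
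\end{proof}

Applying the lemma to thicker and thicker slabs produces the rays.

\begin{prop}\label{prop:ray}
Almost surely, if $e=(x,y)$ is a heavy link, then $C_x$ contains a ray $P$ starting at $x$ with
\[
\inf_{f\in P}\w(f)>0\qquad\text{and}\qquad\sup_{f\in P}U_f<U_e.
\]
\end{prop}
\begin{proof}
Let $\theta$ be uniform on $(0,1)$ and independent of $(\mvU,\mvR)$. For $n\ge1$, let $H_n$ be the set of edges $(u,v)$ with
\[
\bigl\lfloor\theta+\tfrac1n\log_2\w(u)\bigr\rfloor=\bigl\lfloor\theta+\tfrac1n\log_2\w(v)\bigr\rfloor.
\]
Multiplying all weights by a constant amounts to shifting $\theta$ modulo $1$, so $H_n$ is $\Gamma$-invariant. Within a cluster of $H_n$ the weights vary by a factor of at most $2^n$. Hence Lemma~\ref{lem:merge} applies to $H_n$; write $K_x^n,K_y^n,M_n$ for the corresponding objects.

Since $0<\theta<1$, each edge of $G$ belongs to $H_n$ for all large $n$. So each vertex of $C_x$ eventually belongs to $K_x^n\subseteq C_x$, and likewise for $y$. If $e$ is a heavy link, it follows that $K_x^n\ne K_y^n$ and that
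\[
M_n\longrightarrow\min\{s(C_x),s(C_y)\}=\infty\quad\text{a.s.},
\]
by Lemma~\ref{lem:nonvan} and \eqref{eq:score}. Let $A$ be the event that $e$ is a heavy link and $M_n<\infty$ for all $n$. Lemma~\ref{lem:merge} gives $\E[M_n;\,A,\,e\in H_n]\le2$, while the integrand tends to infinity on $A$. By Fatou's lemma, $\pr(A)=0$. Thus, a.s.\ on the event that $e$ is a heavy link, some $K_x^n$ is infinite. By local finiteness it contains a ray from $x$, and the weights on this ray are bounded away from zero.

It remains to separate the labels from $U_e$. Let $\tau$ be the infimum of those $q\in[0,1]$ for which $G[q]\setminus\{e\}$ contains a ray from $x$ with weights bounded away from zero, with $\inf\emptyset:=1$. We have just shown that $\tau\le U_e$ a.s.\ when $e$ is a heavy link. But $\tau$ is a function of the labels other than $U_e$, so $\tau\ne U_e$ a.s. Hence there is such a ray in $G[q]$ for some $q<U_e$.
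\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The local limit of $\W_\beta$}\label{sec:limit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{proof}[Proof of Theorem~\ref{thm:limit}]
As $E$ is countable, it suffices to consider one edge $e=(x,y)$. Since $X_{f,\beta}\to1-U_f$ as $\beta\searrow0$, on any finite set of edges $\prec_\beta$ agrees with $\prec_0$ for all small $\beta$.

\textbf{Case 1: $C_x=C_y$.} Here $e$ is $\prec_0$-least on some cycle. It is $\prec_\beta$-least on the same cycle for all small $\beta$, and then $e\notin\W_\beta$.

\textbf{Case 2: $C_x\ne C_y$ and one side, say $C_x$, is light.} Let $B$ be the set of edges other than $e$ with exactly one endpoint in $C_x$. Every $f\in B$ has $U_f>U_e$. If also $\w(f)\le\w(e)$, then $f\prec_\beta e$ for every $\beta$. Because $C_x$ is light and $G$ is locally finite, only finitely many $f\in B$ have $\w(f)>\w(e)$. So, for all small $\beta>0$, we have $f\prec_\beta e$ for every $f\in B$.

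For such a $\beta$, suppose that $e$ is $\prec_\beta$-least on a cycle or a bi-infinite simple path, and follow it from $x$ in the direction away from $e$. We use no edge of $B$, so we stay in $C_x$ and never reach $y$. We therefore trace a ray in $C_x$ whose edges satisfy $\w(f)^\beta\ge X_{f,\beta}\ge X_{e,\beta}>0$. This contradicts the lightness of $C_x$. Hence $e\in\W_\beta$.

\textbf{Case 3: $e$ is a heavy link.} Apply Proposition~\ref{prop:ray} at both endpoints. We obtain constants $c>0$ and $q<U_e$, and rays from $x$ in $C_x$ and from $y$ in $C_y$, all of whose edges satisfy $\w(f)\ge c$ and $U_f\le q$. The rays are disjoint, so together with $e$ they form a bi-infinite simple path. For all small $\beta$, every edge $f$ of the two rays satisfies
\[
X_{f,\beta}\ge c^\beta(1-q)>\w(e)^\beta(1-U_e)=X_{e,\beta}.
\]
Hence $e\notin\W_\beta$.

The edges in Case 2 are exactly the edges of $\fmsf$ that are not heavy links.
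\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Detecting the heavy-cluster nonuniqueness phase}\label{sec:char}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:limit}, the forests $\W_{0+}$ and $\fmsf$ differ exactly when there is a heavy link. This event is $\Gamma$-invariant, so it has probability $0$ or $1$. Let $D_e$ be the event that the endpoints of $e$ lie in distinct heavy clusters. It forces $e$ to be closed, so \eqref{eq:fubini} gives
\begin{equation}\label{eq:count}
\E\bigl[\text{number of heavy links}\bigr]=\int_0^1\sum_{e\in E}\pr_p(D_e)\,\frac{dp}{1-p}.
\end{equation}
The integrand vanishes for $p<p_h$, where there is no heavy cluster, and for $p>p_u$, by Theorem~\ref{thm:phases}(1). So if $p_h=p_u$, there are a.s.\ no heavy links.

Now let $p_h<p<p_u$. Heavy clusters exist a.s., every infinite cluster is heavy by Theorem~\ref{thm:phases}(2), and uniqueness fails with positive probability. Thus there are vertices $u,v$ that lie in distinct heavy clusters with positive probability. Fix a path from $u$ to $v$ and open its edges one at a time. Just before $u$ and $v$ become connected, the edge about to be opened has its endpoints in their two clusters, which are distinct and heavy. Opening finitely many edges preserves positive probability, so $\pr_p(D_e)>0$ for some edge $e$ of the path. The integrand in \eqref{eq:count} is therefore positive throughout $(p_h,p_u)$. If this interval is nonempty, heavy links exist with positive probability, and hence a.s.
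\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
Both inclusions follow from Theorem~\ref{thm:limit}, as finite sets are light. Moreover, $\W_{0+}\setminus\wmsf$ contains every edge whose sides are distinct, infinite, and light. By \cite{Hut20a}, the interval $(p_c,p_h)$ is nonempty. For $p$ in this interval all clusters are a.s.\ light, and with positive probability at least two are infinite, since $p<p_u$. Opening a path as above shows that, for some edge $e$, with positive $\pr_p$-probability the endpoints of $e$ lie in distinct infinite clusters, which are light. Integrating over $(p_c,p_h)$ as in \eqref{eq:count} gives $\W_{0+}\ne\wmsf$ with positive probability, and hence a.s.
\end{proof}

\end{document}
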